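\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[algoruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\renewcommand{\Pr}{\mathop{\mathbb{P}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zrel}{Z_{\mathrm{rel}}}
\newcommand{\NC}{\textbf{NC}}
\newcommand{\RNC}{\textbf{RNC}}
\newcommand{\Adv}{\mathsf{Advance}}
\newcommand{\Ear}{\mathsf{Ear}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Approximating all-terminal network reliability in parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the all-terminal reliability of an undirected network, with arbitrary edge probabilities, has a randomised approximation scheme that runs in polylogarithmic time on polynomially many processors. The main ingredient is a parallel simulation of cluster-popping, which also puts the sampling of connected spanning subgraphs in \RNC.
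\end{abstract}

\maketitle

\section{Introduction}

We give an \RNC\ approximation scheme for all-terminal network reliability. An instance is a connected undirected graph $G$ whose edges survive independently, with rational probabilities $p_e\in(0,1)$. Its \emph{reliability} $\Zrel(G)$ is the probability that the surviving edges connect all the vertices. On an instance of $N$ bits, our algorithm estimates $\Zrel(G)$ within relative error $\eps$ in time $\log^{O(1)}(N/\eps)$, using $(N/\eps)^{O(1)}$ processors of a randomised PRAM (Theorem~\ref{thm:count}). There is no restriction on the graph or on the probabilities. With the same resources we can sample the surviving subgraph conditioned on being connected (Theorem~\ref{thm:sample}).

Both results come from a statement about directed graphs. The cluster-popping algorithm of Gorodezky and Pak~\cite{GP14} samples a subgraph in which every vertex can reach a given root. We prove that if it takes $T$ steps in expectation, then its output can be sampled in parallel time polylogarithmic in $T$ and the input size, with polynomial work (Theorem~\ref{thm:popping}).

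Computing $\Zrel$ exactly is \#\textbf{P}-hard~\cite{Jer81,PB83}. Karger~\cite{Kar99} gave a fully polynomial-time randomised approximation scheme (FPRAS) for $1-\Zrel$, which does not approximate $\Zrel$ when that is small. The first FPRAS for $\Zrel$ is due to Guo and Jerrum~\cite{GJ19}, who showed that cluster-popping is efficient on bi-directed graphs. Guo and He~\cite{GH20} found the tight bound on its run-time. A second approach uses Markov chains on matroids~\cite{ALOV19}, and has led to a near-linear time sampler~\cite{CGZZ23}. All these samplers make polynomially many successive steps. Popping all available clusters at once does not change this: on a path, the vertex furthest from the root is resampled $\Omega(n)$ times in expectation.

Parallel algorithms are known for several neighbouring problems. Teng~\cite{Ten95} showed how to simulate a random walk in \RNC, and hence how to sample a uniform spanning tree. Anari, Hu, Saberi and Schild~\cite{AHSS21} extended this to arbitrary weights and to arborescences. Theirs is the closest earlier result, since weighted spanning trees are the limit of our model as the $p_e$ tend to zero. There are also \RNC\ approximation schemes for anti-ferromagnetic two-spin systems in the uniqueness regime, for matchings in bounded-degree graphs, and for the ferromagnetic Ising model with a field~\cite{CLYZ25,HKLYZ26}. To our knowledge, no polylogarithmic-time scheme with polynomial work was known for reliability, even when every $p_e$ equals $1/2$.

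A random walk can be parallelised because its future depends only on its position, so that a continuation can be prepared in advance for each vertex~\cite{Ten95}. For cluster-popping, the future depends on a whole subgraph. We deal with this by building transcripts of the algorithm, called tapes, on a sequence of increasing time scales. In Section~\ref{sec:one} we show that a walk version of cluster-popping can be simulated quickly from tapes on smaller scales. Giving every walk its own tapes would lead to quasi-polynomial work. In Section~\ref{sec:many} we show that walks from random sources can share tapes and remain exactly independent, which makes the work polynomial. We make no attempt to optimise exponents.

\section{Cluster-popping}

Consider a loopless directed graph on $V=\{1,\dots,n\}$, $n\ge2$, with a root $r$ that is reachable from every vertex. Each arc survives independently with a given positive probability. Let $\pi_r$ be the law of the surviving arcs, conditioned on every vertex being able to reach~$r$. Arcs leaving $r$ are independent of the rest under $\pi_r$, so we ignore them.

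A \emph{card} at a vertex $v$ is a random sample of the surviving arcs out of~$v$. We also give each card an independent integer \emph{level}, which is at least $j$ with probability $\lambda^{-j}$ for $j\ge0$. The integer $\lambda\ge36$ will be chosen in Section~\ref{sec:time}. Cards at $r$ have level~$\infty$. A \emph{$j$-stop} is a card of level at least~$j$.

A \emph{configuration} $D$ is a set of cards at distinct vertices, and $V(D)$ is the set of those vertices. A \emph{cluster} is a non-empty configuration $C$ with $r\notin V(C)$ whose arcs stay inside $V(C)$ and make it strongly connected. (This is a minimal cluster in the language of~\cite{GP14,GJ19}.)

A \emph{table} has an infinite column of independent cards at each vertex. To \emph{pop} a cluster of top cards is to remove those cards, exposing the next card in each of their columns. Cluster-popping does this until no cluster remains. The correctness of the algorithm is proved in~\cite{GP14}; see also~\cite[Theorem~8]{GJL19}. For the independence of the order we use the general statement of Guo and Jerrum~\cite[Section~4]{GJ21}.

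\begin{proposition}\label{prop:pop}
Almost surely, cluster-popping terminates, and the set of clusters popped does not depend on the order of popping. The arcs on the final top cards have law $\pi_r$.
\end{proposition}

We call the popped clusters the \emph{pieces} of the table. A family of pieces is \emph{initial} if its cards form an initial part of every column. These are exactly the families that can be popped first, and a union of initial families is initial. For a set $Z$ of cards, let $P(Z)$ be the largest initial family that contains no card of~$Z$.

\begin{lemma}\label{lem:anchor}
Suppose that, after an initial subfamily of $P(Z)$ has been popped, there is a directed path of top cards from a card $a$ to a card of $Z$. Then $a$ lies in no piece of $P(Z)$.
\end{lemma}

\begin{proof}
Pop the rest of $P(Z)$. No arc leaves a cluster, so the first piece to contain a card of the path would contain its last card too.
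\end{proof}

The \emph{$j$-tape} of a table consists of the pieces in $P(\{j\text{-stops}\})$ and the top cards that remain when they are popped, together with the positions of all these cards in their columns. A $0$-tape is just one card at each vertex. For large $j$, the top cards of the $j$-tape are likely to be the output of cluster-popping. Our task is to make an $\ell$-tape from a small number of independent $j$-tapes with $j<\ell$.

\section{A contracting random walk}

Like Wilson's algorithm~\cite{Wil96}, cluster-popping can be run by exploring from one vertex at a time. Guo and He~\cite{GH20} use depth-first search. We need a rule under which two explorations that meet will continue together. We obtain one from the cycle contraction in Edmonds' branching algorithm~\cite{Edm67}, a walk version of which was studied by Ray and Sen~\cite{RS24}.

Partition a configuration $D$ into \emph{groups} as follows. Initially each card is a group. The \emph{pointer} of a group is the least vertex outside it to which it has an arc, if there is one. Whenever the pointers of some groups form a directed cycle, merge those groups. Distinct cycles are disjoint and their merges commute, so the final partition is well defined. Every group is strongly connected, and a group without a pointer is a cluster or a card at~$r$.

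The \emph{trail} of a vertex $u$ is the union of the groups met by following pointers from~$u$. It ends either in a group without a pointer or at a vertex without a card, called its \emph{tip}. If $u$ has no card, then its trail is empty and its tip is~$u$.

\begin{lemma}\label{lem:local}
Let $D'\subseteq D$. If the trail of $u$ in $D'$ has a tip in $V(D)$, then the card at that tip lies on the trail of $u$ in $D$. Otherwise the two trails are equal.
\end{lemma}

\begin{proof}
Form the groups of $D$ by doing the merges of $D'$ first. A group of $D'$ that takes part in a later merge has its pointer inside the group of $D$ containing it. Hence the trail in $D'$ runs inside the trail in $D$. It can leave a group of $D$, or end there without a pointer, only if that group is also a group of~$D'$. Both claims follow.
\end{proof}

A \emph{stack} with source $u$ is a configuration that is equal to the trail of $u$ in it. The \emph{walk} from $u$ is the following Markov chain on stacks, which starts from the empty stack unless we say otherwise. If the stack has a tip, draw a card at the tip and add it to the stack. If the stack ends in a cluster, pop that cluster. Our walks will always halt when they draw a card at~$r$, if not before. Each merge joins a final sequence of groups, and this gives the following properties.
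\begin{itemize}
\item[(W1)] List the cards of the stack in the order in which they were drawn. Then the groups are intervals. Popping a cluster restores the stack as it was just before the first card of that cluster was drawn.
\item[(W2)] Split a stack between two groups into a first part $O$ and a last part $B$, either of which may be empty. Then $B$ is a stack whose source is the tip of~$O$. Given the same cards, the walk continued from $B$ makes the same steps as the whole walk, until its tip lies in $V(O)$. At that moment all its cards are merged, together with the last group of $O$, into the last group of the whole stack.
\end{itemize}
A walk \emph{on a table} always draws the first unused card of the relevant column.

\begin{lemma}\label{lem:follow}
Let $A$ be a stack with tip $x$ whose cards are on top of a table. Start a walk from any vertex on this table, and suppose that its tip enters $V(A)\cup\{x\}$. From the first such time, the walk pops nothing and draws only cards of $A$ until its tip is $x$.
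\end{lemma}

\begin{proof}
At that time its stack $A'$ avoids $V(A)\cup\{x\}$. The pointers of $A'$ and $A$ create no new cycle, so the trail of its source in $A'\cup A$ has tip~$x$. Apply Lemma~\ref{lem:local} at each step.
\end{proof}

A \emph{segment} is a stretch of a walk that starts from some stack $A$, draws from one previously unused table, and pops no card of $A$ except possibly in its last step. The other clusters that it pops are pieces of the table. The cards that it draws outside those pieces are \emph{residual}.

\begin{lemma}\label{lem:excise}
Let $P$ be an initial family containing no residual card of a segment. Delete the steps that draw or pop cards of $P$. What remains is a segment on the table with $P$ removed, and each remaining step has the same stacks before and after it as it had originally.
\end{lemma}

\begin{proof}
Let $C\in P$ be popped in the segment. By (W1), the interval from the drawing of its first card to its popping leaves the stack unchanged. Suppose that $C'\ne C$ is popped in this interval. The next step draws the card immediately beneath the first card of $C'$, and that card is popped later in the interval. Since $P$ is initial, backward induction gives $C'\in P$. So the deleted steps form a union of intervals that leave the stack unchanged. In each column, the deleted cards precede all the others.
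\end{proof}

Fix a level $j$ and a set $S$ of vertices. A segment from $A$ is \emph{$(j,S)$-anchored} if it draws nothing in $S$, draws no $j$-stop before its last step, and has a directed path of residual cards from each residual card to a $j$-stop or into $V(A)\cup S$. For such a segment, Lemma~\ref{lem:anchor} gives
\begin{equation}\label{eq:anchor}
\text{no residual card lies in }P(Z_0),\qquad
Z_0=\{j\text{-stops}\}\cup\{\text{first cards at }V(A)\cup S\}.
\end{equation}
The \emph{full $(j,S)$-segment} from $A$ runs until it has drawn a $j$-stop, has its tip in $S$, or has popped a card of~$A$. It is anchored, because every card of a stack has a directed path to the end of the stack. When $A$ is empty we call it the \emph{$(j,S)$-walk} from its source.

We next show that a full segment can be read from a tape in parallel. The first step is a variant of Lov\'asz's parallel algorithm for optimum branchings~\cite{Lov85}.

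\begin{lemma}\label{lem:groups}
The groups of a configuration can be computed in \NC.
\end{lemma}

\begin{proof}
Consider the graph of pointers on the current groups and the vertices without cards. Each weak component has at most one cycle. In one round, treat all components $K$ with a cycle in parallel: merge the cycle into a group $R$, and keep merging as long as the pointer of $R$ lies in~$K$. Any cycle present afterwards passes through at least two of these components. So $O(\log n)$ rounds suffice.

Within a round, $R$ repeatedly picks its least out-neighbour $y$ and absorbs the groups on the pointer path from $y$ back to~$R$. Give each arc $x\to y$ with $x$ in $K$ the length~$2^y$. Add arcs of length zero within each group of $K$, and from each group of $K$ other than $R$ to its pointer. We claim that Dijkstra's algorithm, started from $R$, makes the same picks, each followed by the same absorptions at zero cost.

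Suppose that this has held so far, and let $y<z$ be current out-neighbours. Let $\rho$ be the radius reached when $z$ first became an out-neighbour, so that its tentative distance is $\rho+2^z$. The vertices picked since then are distinct, less than $z$, and different from~$y$. A pick $v$ increases the radius by a positive amount that is at most~$2^v$. Hence the tentative distance of $y$ is at most $\rho+\sum_{v<z}2^v<\rho+2^z$, proving the claim.

The final $R$ therefore consists of the reachable vertices that are strictly nearer than every vertex outside~$K$. The distances have $O(n)$ bits, and can be found by repeated min-plus squaring.
\end{proof}

\begin{lemma}\label{lem:replay}
Suppose we are given $j$, $S$, a stack $A$, and a finite initial part of a table in which an initial family of pieces is marked. Suppose that these include all cards drawn and all pieces popped by the full $(j,S)$-segment from $A$. Then the steps and stacks of the segment can be listed in \NC. In particular, the $j$-tape suffices.
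\end{lemma}

\begin{proof}
Let $Z\supseteq Z_0$, with $Z_0$ as in~\eqref{eq:anchor}. Let $A_Z$ be the stack at the first moment when the walk is about to draw a card of $Z$ or to pop a card of~$A$. To find $A_Z$, remove the largest initial subfamily of marked pieces that avoids $Z$, which is a transitive closure computation. Let $D$ consist of $A$ and those known top cards that are not in~$Z$.

All pieces popped before that moment have been removed. By Lemma~\ref{lem:anchor}, the cards of $A_Z\setminus A$ have not been removed. Thus $A_Z\subseteq D$, and $A_Z$ ends in a cluster or at a vertex outside $V(D)$. By Lemma~\ref{lem:local}, it is the trail of the source in $D$, which Lemma~\ref{lem:groups} computes.

Taking $Z=Z_0\cup\{a\}$ tells us whether the card $a$ is drawn, and if so from which stack. Taking $Z=Z_0\cup\{a,b\}$ tells us which of two cards is drawn first. Do this for all cards and pairs in parallel, and sort.
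\end{proof}

\section{Simulating one walk}\label{sec:one}

In this section and the next, fix $\ell$ with $1\le\ell\le\lambda$, and assume that $2+\log_2(\lambda n)\le\lambda$. A computation is \emph{fast} if it takes time $\lambda^{O(1)}$ on $(n\lambda^\ell)^{O(1)}$ processors. A probability is \emph{negligible} if it is at most $(n\lambda^\ell)^{O(1)}e^{-\lambda}$. All implied constants are absolute. The tapes that we construct, and supply as inputs, will have size $(n\lambda^\ell)^{O(1)}$.

Call an $(\ell,S)$-walk, or a final part of one, \emph{regular} if for each $k<\ell$ it draws at most $\lambda^{\ell-k+1}$ $k$-stops, and any $\lambda^2$ consecutive $k$-stops include a $(k+1)$-stop. Given the past, a $k$-stop is a $k'$-stop with probability at least $\lambda^{k-k'}$, for $k'\ge k$. In particular, the walk draws at most $\lambda^\ell$ cards in expectation. By a union bound, it is irregular with probability at most $2\ell\lambda^\ell e^{-\lambda}$, which is negligible.

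We now describe how to continue a walk from a given stack, using independent tables $\tau(j,t)$. Here $j<\ell$ is called the \emph{scale}, and $t$ is a positive multiple of~$\lambda^j$. The description is sequential, and uses a global clock $t$, initially zero. There are two procedures. The first is $\Adv_k$, given in Algorithm~\ref{alg:advance}. The second, $\Ear(B)$, continues the walk from the stack $B$, viewed on its own as in (W2). It does so by repeatedly calling $\Adv_k$, where $k$ is the highest level of any card that has so far been on its stack.

\begin{algorithm}
\caption{$\Adv_k$, which returns as soon as a $k$-stop is drawn}
\label{alg:advance}
\While{true}{
 Begin a \emph{phase}, and let $A$ be the current stack\;
 \For{$j=0,1,\dots,k$}{
  $t\gets$ the least multiple of $\lambda^j$ greater than $t$\;
  Run a segment on $\tau(j,t)$ until it draws a $j$-stop $b$ or pops a card of $A$\;
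  \lIf{a card of $A$ was popped}{end the phase}
  Split the stack, as it was just before $b$ was drawn, into the union $O$ of the groups that meet $A$, and the remainder $B$\;
  Run $\Ear(B\cup\{b\})$ until its tip lies in $V(O)$\;
 }
}
\end{algorithm}

A \emph{run} calls $\Adv_{\ell-1}$ repeatedly, until an $\ell$-stop is drawn or the tip lies in~$S$. Every call ends as soon as its stopping condition holds, and all calls nested inside it end too. Thus a segment may be cut short, but it always has at least one step. The indices $k$ strictly decrease along nested calls.

At the start of each iteration of the for-loop, all cards of the current stack outside $A$ lie in its last group, together with a card of~$A$. This is vacuous for $j=0$, and (W2) restores it when $\Ear$ returns. Hence popping a card of $A$ is equivalent to popping a card older than the segment, and $B$ consists of cards drawn in the segment. By (W2), every step of a nested call is a step of the whole walk. Since the clock increases, no table is used twice. A run is therefore an exact continuation of the $(\ell,S)$-walk. Its division into segments is determined by its starting stack and the cards that it draws.

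\begin{lemma}\label{lem:one}
A regular run has at most $\lambda^{\ell-j+2}$ segments at scale $j$. Its steps, stacks and segments can be computed fast from the $j$-tapes of the tables $\tau(j,t)$ with $t\le\lambda^{\ell+3}$.
\end{lemma}

\begin{proof}
A segment at scale $j\ge1$ follows, in the same phase, a segment at scale $j-1$ that ended by drawing a $(j-1)$-stop. Distinct segments are charged in this way to distinct cards, which gives the bound. For $j=0$, note that the run has at most $2\lambda^{\ell+1}+1\le\lambda^{\ell+2}$ steps. A segment at scale $j$ advances the clock by at most $\lambda^j$, so the clock never exceeds $\ell\lambda^{\ell+2}\le\lambda^{\ell+3}$. Also, no caller invokes $\Adv_k$ more than $\lambda^2$ times in succession with the same~$k$.

We shall compute many calls speculatively. Each is discontinued if it exceeds one of these limits on steps, clock and successive calls, or if it needs a discontinued part of another. The part already computed is kept. A regular run never needs a discontinued part.

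The main point is that $\Ear$ has few possible starting states. Suppose that it is called after a segment on $\tau(j,t)$, so that the clock is~$t$. Every card of $B$ has a path within $B$ to the $j$-stop~$b$. By Lemma~\ref{lem:anchor}, all cards of $B\cup\{b\}$ are among the final top cards of the $j$-tape. By Lemma~\ref{lem:local}, $B$ is the trail of its source $y$ among those top cards that are not $j$-stops. So the call is determined by $(j,t,y)$, whatever the outer stack $O$ may be.

Let $\mathcal E_k$ list, for every $(j,t,y)$, the steps of this call up to and including the first $k$-stop, with their clock values. If $b$ is itself a $k$-stop there are no steps to list, so $\mathcal E_0$ is trivial.

Given $\mathcal E_k$, we can compute a phase of $\Adv_k$ fast from any stack and clock value. It consists of at most $k+1$ segments, found by Lemma~\ref{lem:replay}, and at most $k$ calls to $\Ear$. Each of the latter is read from $\mathcal E_k$ and cut when its tip first lies in $V(O)$.

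A completed phase leaves a proper initial part of its starting stack. Hence a call to $\Adv_k$ has at most $n+1$ phases, each starting from one of at most $n+1$ known stacks. Compute the phase for every such stack and every clock value in parallel, and find the actual sequence of phases by pointer jumping. This evaluates $\Adv_k$ fast.

To obtain $\mathcal E_{k+1}$, extend all entries of $\mathcal E_k$ in parallel, each by at most $\lambda^2$ calls to $\Adv_k$. Once $\mathcal E_{\ell-1}$ is known, at most $\lambda^2$ calls to $\Adv_{\ell-1}$ give the run, which we cut when its tip first lies in~$S$.
\end{proof}

\section{Simulating many walks}\label{sec:many}

We first explain how independent walks are assembled into a tape. Given a table, a set $S$ and a list $U$ of sources, run the $(\ell,S)$-walk from each source separately, always on the original table. The \emph{record} of $(U,S)$ consists of all the cards drawn and all the pieces popped. Its pieces form an initial family. By~\eqref{eq:anchor}, all its other cards are on top when this family is popped. The vertices of these cards, together with $S$, are said to be \emph{settled}. Conditioned on the record, the undrawn cards form a fresh table. If $S=\emptyset$ and every vertex is a source, then every vertex is settled and the record is the $\ell$-tape.

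\begin{lemma}\label{lem:merge}
Let $S_1$ be the set settled by the record of $(U_1,S)$. The record of $(U_1\cup U_2,S)$ is obtained by appending, column by column, the record of $(U_2,S_1)$ in the table of undrawn cards.
\end{lemma}

\begin{proof}
Let $P$ be the family of pieces in the first record, and let $u\in U_2$. By~\eqref{eq:anchor} and Lemma~\ref{lem:excise}, removing $P$ does not change the cards and pieces outside $P$ that the walk from $u$ encounters. After this removal, the walk uses the table of undrawn cards until it halts or its tip enters~$S_1$. If the tip enters $S_1\setminus S$, then it lies on the final stack of a walk from~$U_1$. By Lemma~\ref{lem:follow}, the walk follows that stack to its end and halts, drawing no new card.
\end{proof}

In any table, the record of $(U_2,S_1)$ can be computed from the record of $(U_2,S)$ by Lemma~\ref{lem:replay}, since its walks are initial parts of the walks of the latter. So two independent records for the same $S$ can be combined, in \NC, into a correctly distributed record for all their sources. A single walk is a record with one source. Combining along a balanced binary tree therefore turns independent $(\ell,S)$-walks into a record.

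We build the $\ell$-tape in \emph{batches}, choosing all sources independently and uniformly from~$V$. The first batch has one source, and each later batch has as many sources as all earlier batches together. For each batch we generate independent $(\ell,S)$-walks $W_1,\dots,W_s$ from its sources, where $S$ is the set settled so far. We combine them into a record, and append it to the previous record. We stop once there have been at least $\lambda n$ sources. There are at most $\lambda$ batches, and the probability that some vertex is never a source is at most $ne^{-\lambda}$.

Call a batch \emph{sparse} if its walks are regular and, for every stack $A$ of every $W_i$, at most $12\lambda$ of the other walks ever draw a card in $V(A)$. The next lemma adapts the familiar argument that a random prefix removes all high degrees, as in~\cite{BFS12}.

\begin{lemma}\label{lem:sparse}
The probability that a given batch is not sparse is negligible.
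\end{lemma}

\begin{proof}
We have already dealt with regularity, so we may assume that there are $s$ earlier sources. Consider the table underlying their record. Call a card \emph{popular} if it is drawn by the $(\ell,\emptyset)$-walks from at least $\lambda n/s$ vertices. Let $\mathcal B$ be the event that some popular card is missing from the record. The $n$ walks draw at most $n\lambda^\ell$ cards in expectation, and the sources are independent of the table. Hence $\Pr(\mathcal B)\le n\lambda^\ell e^{-\lambda}$.

Fix $i$, and realise $W_i$ on the undrawn cards of this table. Suppose that it has stack $A$ and is about to draw the card $a$ at~$x$. Put $F=V(A)\cup\{x\}$. Let $q$ be the probability, given the history so far, that an independent $(\ell,S)$-walk from a uniform source draws in~$F$.

Pop the pieces of the record and those popped so far by~$W_i$. The columns outside $S\cup F$ are fresh. So $q$ is the conditional expectation of the fraction of vertices $u$ whose $(\ell,S)$-walk on the present table draws in~$F$. By Lemma~\ref{lem:follow}, each such walk goes on to draw~$a$. By~\eqref{eq:anchor} and Lemma~\ref{lem:excise}, the $(\ell,\emptyset)$-walk from $u$ on the original table also draws~$a$. But $a$ is not in the record, so
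\[
q\le\frac{\lambda}{s}+\Pr(\mathcal B\mid\text{history}).
\]
Stopping at the first time that $q>2\lambda/s$ shows that there is such a time with probability at most $s\Pr(\mathcal B)$.

Given $S$ and $W_i$, the number of other walks that draw in $F$ is binomial with mean at most~$sq$. If $q\le2\lambda/s$, it exceeds $12\lambda$ with probability at most $2^{-12\lambda}$, by Chernoff's bound. The vertex set of every non-empty stack of $W_i$ lies in one of the sets $F$, of which there are at most $\lambda^\ell$ in expectation. A union bound over these sets and over $i\le s\le\lambda n$ completes the proof.
\end{proof}

It remains to generate the walks of a batch from few tapes. We do this in \emph{rounds}, each of which extends the unfinished walks. A round uses fresh independent tables $\tau(j,t,c)$, where the \emph{colour} $c$ takes $\lambda^{\ell-j+5}$ values. Each unfinished walk $i$ chooses a uniform colour $c_{ij}$ for each scale $j$, independently. Its \emph{trial run} is the run of Section~\ref{sec:one}, from its current stack, on the tables $\tau(j,t,c_{ij})$.

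Trial runs may draw the same cards, and so they are not independent. Define the \emph{corrected run} of walk $i$ in the same way, except that all cards drawn by trial runs $i'<i$ are first deleted from the tables. We shall compute and keep an initial part of it.

The \emph{footprint} of a segment is the vertex set of the larger of the two stacks, of the whole walk, just before and just after its last step. It contains the vertices of the starting stack and of all residual cards. We keep the corrected run of walk $i$ up to its first \emph{conflict}, which is a moment when one of the following holds.
\begin{itemize}
\item[(C1)] It is about to start a segment on a table from which an earlier trial run has drawn a card at a vertex of its current stack.
\item[(C2)] It is about to draw from a table at a vertex in the footprint of an earlier trial run's segment on that table.
\end{itemize}
A walk that has no conflict is finished.

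\begin{lemma}\label{lem:share}
If the trial runs are regular, then a round can be computed fast from the tapes. If rounds are repeated until all walks finish, then the walks are independent $(\ell,S)$-walks. Moreover, given everything that precedes a round, their remaining parts are independent continuations from their current stacks.
\end{lemma}

\begin{proof}
Delete from trial run $i$ all steps that draw or pop cards of pieces popped by earlier trial runs. We claim that the result agrees with the corrected run up to its first conflict.

Suppose that the trial and corrected runs begin a segment in the same state, with whole stack $A$, on a table $\tau$ of scale $j$, and that (C1) does not hold. Let $P$ be the family of pieces of $\tau$ popped by earlier trial runs. It is initial, contains no $j$-stop, and avoids $V(A)\cup S$. Thus $P\subseteq P(Z_0)$, in the notation of~\eqref{eq:anchor}.

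Every open call $\Adv_k$ has $k\ge j$. So the trial segment ends in one of four ways: it draws a $j$-stop; it pops a card of $A$; its tip enters $S$; or the tip of an open call to $\Ear$ enters the corresponding set $V(O)\subseteq V(A)$. In the last case, all residual cards are on the stack of that call and have paths to its tip. In all four cases the segment is $(j,S)$-anchored. By~\eqref{eq:anchor} and Lemma~\ref{lem:excise}, deleting the steps belonging to $P$ gives a segment on $\tau$ with $P$ removed.

The last step is not deleted. Indeed, it cannot be the popping of a piece, since this restores a stack at which no stopping condition held. The deleted cards have level below $j$, while every open call to $\Ear$ has already seen a $j$-stop. They therefore affect the algorithm only through the current stack. Hence the shortened segment ends at the same step and leaves the algorithm in the same state.

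Finally, the corrected run's table differs from $\tau$ with $P$ removed only at the vertices of earlier residual cards. Any attempt to draw there is a conflict of type (C2). This proves the claim, by induction on segments.

The trial runs are computed in parallel by Lemma~\ref{lem:one}. The deletions and first conflicts are then found directly from their lists of steps, so the round is fast.

For the distribution, reveal the cards in the following order. For $i=1,2,\dots$, first reveal the kept part of corrected run $i$, and then the rest of trial run~$i$. By the claim, the cards revealed in this round before walk $i$ is treated are exactly those of the earlier trial runs. The decision to keep the next step is made before its card is seen, and that card has not been revealed before. Thus every card added to any walk is a fresh card at its tip, given everything revealed so far. The first unfinished walk never has a conflict, so all walks eventually finish. Both distributional claims follow.
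\end{proof}

\begin{lemma}\label{lem:rounds}
The probability that a given batch needs more than $\lambda$ rounds is negligible.
\end{lemma}

\begin{proof}
Let $I$ and $I'$ be the sets of unfinished walks before and after a round. Condition on everything that precedes the round. Divide the remaining part of each $W_i$, $i\in I$, into segments as in Section~\ref{sec:one}. Let $N_j$ count the ordered pairs of distinct walks in $I$ such that the remaining part of the second draws in the footprint of a scale-$j$ segment of the first.

For $i'<i$ in $I$, and for any choice of colours, trial run $i'$ and corrected run $i$ are independent continuations of their walks. By Lemma~\ref{lem:share}, they have the same joint law as the remaining parts of $W_{i'}$ and~$W_i$. A conflict between them at scale $j$ requires that $c_{i'j}=c_{ij}$, and that one of them draws in the footprint of a scale-$j$ segment of the other. Summing over pairs and removing the conditioning gives
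\[
\Ex|I'|\le\sum_{j<\ell}\lambda^{-(\ell-j+5)}\Ex N_j .
\]
Always $N_j\le s^2$. If the batch is sparse, then $N_j\le|I|\cdot\lambda^{\ell-j+2}\cdot12\lambda$ by Lemma~\ref{lem:one}. Since $12\ell/\lambda^2\le1/3$, we obtain
\[
\Ex|I'|\le\tfrac13\Ex|I|+s^2\Pr(\text{the batch is not sparse}).
\]
After $\lambda$ rounds, the expected number of unfinished walks is therefore at most
\[
s3^{-\lambda}+2s^2\Pr(\text{the batch is not sparse}),
\]
which is negligible by Lemma~\ref{lem:sparse}.
\end{proof}

\section{Run-time analysis}\label{sec:time}

With no limits on the rounds, batches or runs, the construction of Section~\ref{sec:many} produces an exactly distributed $\ell$-tape. Our algorithm imposes the limits, and declares failure if a trial run exceeds the bounds in Lemma~\ref{lem:one}, if a batch needs more than $\lambda$ rounds, or if some vertex is never a source. Given exact independent input tapes, the failure probability is negligible. The computation is fast. Its output has at most $2n\lambda^{\ell+4}$ cards, since there are at most $2\lambda n$ walks and each gains at most $\lambda^{\ell+2}$ steps per round.

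Counting batches, rounds, clock values and colours, the number of $j$-tapes required is at most
\begin{equation}\label{eq:tapes}
\lambda\cdot\lambda\cdot\lambda^{\ell-j+3}\cdot\lambda^{\ell-j+5}\le\lambda^{12(\ell-j)}.
\end{equation}
It is essential that no power of $n$ appears here.

\begin{theorem}\label{thm:popping}
Suppose we are given a rooted directed graph with rational survival probabilities, described by $N$ bits, a bound $T\ge1$ on the expected number of cards popped by cluster-popping, and $\delta\in(0,1/2]$. Then $\pi_r$ can be sampled within total variation distance $\delta$ in time $\log^{O(1)}(NT/\delta)$ on $(NT/\delta)^{O(1)}$ processors.
\end{theorem}

\begin{proof}
Put $M=nT/\delta$ and $\lambda=\lceil C\log M\rceil$, where $C$ is a large absolute constant. Let $L$ be least with $\lambda^L\ge2T/\delta$. Then $\lambda^L\le\lambda M$, and the assumptions of Section~\ref{sec:one} hold for all $1\le\ell\le L$.

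Generate an $L$-tape recursively. The input tapes do not depend on the computation that will use them, so they are all generated in advance, independently and in parallel. The times therefore add over the $L$ levels, giving $\lambda^{O(1)}$ in total. By~\eqref{eq:tapes} and induction, the recursion for an $\ell$-tape generates at most
\[
1+\sum_{j<\ell}\lambda^{12(\ell-j)}\lambda^{13j}\le\lambda^{13\ell}
\]
tapes. So the number of processors is $(\lambda M)^{O(1)}$.

Couple each tape with the exact tape produced by the unlimited construction. The probability of any failure is at most $(\lambda M)^{O(1)}e^{-\lambda}$, with an exponent that does not depend on~$C$. This is at most $\delta/4$ if $C$ is large enough. Implementing each elementary random choice with $O(\lambda)$ fair bits adds an error of at most $\delta/4$.

Output the arcs on the final top cards of the $L$-tape. For an exact tape, these are the output of cluster-popping unless some piece contains an $L$-stop. Levels are independent of arcs, so this has probability at most $T\lambda^{-L}\le\delta/2$. Proposition~\ref{prop:pop} completes the proof.
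\end{proof}

\section{Sampling connected subgraphs}

Now let $G=(V,E)$ be a connected undirected graph with $m\ge1$ edges. We may merge parallel edges and assume that $G$ is simple. Put $w_e=p_e/(1-p_e)$ and $w(X)=\prod_{e\in X}w_e$. For $X\subseteq F\subseteq E$, say that $X$ \emph{spans} $F$ if $(V,X)$ and $(V,F)$ have the same components. Let $\pi_F$ be the distribution proportional to $w$ on the subsets that span~$F$. We wish to sample from~$\pi_E$, and we first do so when no weight is very small.

\begin{lemma}\label{lem:bounded}
If $w_e\ge\eta$ for all $e\in F$, where $0<\eta\le1$, then $\pi_F$ can be sampled within total variation distance $\delta$ in time $\log^{O(1)}(N/(\eta\delta))$ on $(N/(\eta\delta))^{O(1)}$ processors.
\end{lemma}

\begin{proof}
We may treat each component separately. Replace every edge by two opposite arcs with the same survival probability, and choose a root. Guo and He~\cite{GH20} show that, on a connected bi-directed graph with $m'$ arcs and maximum failure probability $f$, cluster-popping draws at most $m'+m'nf/(1-f)$ arc variables in expectation. So Theorem~\ref{thm:popping} applies with $T=2m(1+n/\eta)$.

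We convert its output by the coupling of directed and undirected percolation~\cite{McD81,GJ19}, in a breadth-first form. Given a set of arcs, order the vertices by their directed distance to the root, breaking ties by index. Keep an edge $\{u,v\}$, with $u$ before $v$, if the arc $v\to u$ is present. This map is in \NC.

Suppose first that the arcs are unconditioned. Process the vertices in this order, and on processing $u$ reveal the arcs into $u$ from unprocessed vertices. The next vertex is always determined by the arcs already revealed, and exactly one arc is revealed for each edge. So the edges are kept independently, with probabilities~$p_e$. They form a connected graph if and only if all the distances are finite. Hence the map sends $\pi_r$ to~$\pi_F$.
\end{proof}

Edges of very small weight almost always occur as bridges, so they can be left to a spanning tree sampler. Anari, Hu, Saberi and Schild~\cite[Theorem~1]{AHSS21} show that a spanning tree can be sampled in \RNC\ with probability proportional to the product of its edge weights, for arbitrary weights. Some care is needed, because there may be no gap between the small weights and the others.

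\begin{theorem}\label{thm:sample}
For every instance of $N$ bits and every $\delta\in(0,1/2]$, the distribution $\pi_E$ can be sampled within total variation distance $\delta$ in time $\log^{O(1)}(N/\delta)$ on $(N/\delta)^{O(1)}$ processors.
\end{theorem}

\begin{proof}
Let $\gamma=c\delta/m^2$ for a small absolute constant $c>0$, and let $E_i=\{e:w_e\ge\gamma^i\}$ for $i=1,2,3$. Sample $X$ from $\pi_{E_3}$ by Lemma~\ref{lem:bounded}, and put $Y=X\cap E_1$. Output $Y$ together with a weighted random spanning tree of $(E\setminus E_1)/Y$. This is the graph with edge set $E\setminus E_1$ in which each component of $(V,Y)$ is contracted to a vertex. We run both samplers with error at most $\delta/3$. It remains to show that with exact samplers the error is $O(m^2\gamma)$.

For $F\supseteq E_3$ and $Y\subseteq E_1$, let $z_F(Y)$ be the total weight of the subsets of $F\setminus E_1$ whose union with $Y$ spans~$F$. Let $t_F(Y)$ be the total weight of the minimal such subsets. Then
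\begin{equation}\label{eq:trees}
t_F(Y)\le z_F(Y)\le(1+\gamma)^m\,t_F(Y).
\end{equation}
Under $\pi_F$, the probability that $X\cap E_1=Y$ is proportional to $w(Y)z_F(Y)$. By~\eqref{eq:trees}, completing $Y$ by a spanning tree is within $O(m\gamma)$ of the correct conditional law under~$\pi_E$. So we need only compare the laws of $Y$ under $\pi_{E_3}$ and~$\pi_E$.

Call $Y$ \emph{good} if $Y\cup(E_2\setminus E_1)$ spans~$E_2$. Suppose that $X$ spans $F$ and that $X\cap E_1$ is not good. Then the ends of some $f\in E_1$ are not joined in $X\cap E_2$. A path between them in $X$ uses an edge $g\notin E_2$. The set $X+f-g$ spans $F$, has weight at least $w(X)/\gamma$, and determines $X$ once $f$ and $g$ are given. Thus $Y$ is good with probability at least $1-m^2\gamma$ under either distribution.

Fix a good $Y$, and pass from $F=E_3$ to $F=E$ by adding one edge $e$ at a time. Throughout, $t_F(Y)$ is the total weight of the maximal forests of $(F\setminus E_1)/Y$. If $e$ joins two components of $F$, this is multiplied by~$w_e$. Otherwise, by Kirchhoff's formula, it is multiplied by $1+w_eR_Y$, where $R_Y$ is the effective resistance between the ends of $e$ in $(F\setminus E_1)/Y$, with conductances~$w$.

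Contracting also $E_2\setminus E_1$ gives the network $F/E_2$, which does not depend on~$Y$. Let $R$ be the effective resistance there. Then
\[
R\le R_Y\le R+n\gamma^{-2}.
\]
The first inequality is Rayleigh monotonicity. For the second, extend the unit electrical flow in $F/E_2$ along a spanning forest of the newly contracted edges. This flow is acyclic, so at most one unit passes through each vertex, and each forest edge carries at most one unit. There are at most $n$ forest edges, each of resistance at most~$\gamma^{-2}$, and Thomson's principle gives the bound.

Since $w_e<\gamma^3$, the multiplier $1+w_eR_Y$ is within a factor $1+n\gamma$ of $1+w_eR$. Together with~\eqref{eq:trees}, this shows that $z_E(Y)/z_{E_3}(Y)$ is constant over good $Y$, up to a factor $1+O(mn\gamma)$. As $n\le m+1$, the two laws of $Y$ are within total variation distance $O(m^2\gamma)$.
\end{proof}

\section{Approximating the reliability}

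Counting now follows by the usual telescoping product~\cite{JVV86}. We order the edges so that no ratio is small, and estimate all the ratios at once.

\begin{theorem}\label{thm:count}
Given an instance of $N$ bits and $\eps\in(0,1)$, one can compute a number that lies between $(1-\eps)\Zrel(G)$ and $(1+\eps)\Zrel(G)$ with probability at least $3/4$, in time $\log^{O(1)}(N/\eps)$ on $(N/\eps)^{O(1)}$ processors.
\end{theorem}

\begin{proof}
List the edges as $e_1,\dots,e_m$ in non-increasing order of weight, and put $F_k=\{e_1,\dots,e_k\}$. Let $\rho_k$ be the probability that the surviving edges of $F_k$ span~$F_k$. Then $\rho_0=1$ and $\rho_m=\Zrel(G)$. If $e_k$ joins two components of $F_{k-1}$, then $\rho_k=p_{e_k}\rho_{k-1}$. Otherwise
\[
\mu_k:=\frac{\rho_{k-1}}{\rho_k}=\Pr_{X\sim\pi_{F_k}}(X-e_k\text{ spans }F_k).
\]
In this case, if $X$ spans $F_k$ and $X-e_k$ does not, then $X-e_k+f$ spans $F_k$ for some $f\in F_{k-1}$. This exchange does not decrease the weight, and can be undone given~$f$. Hence $1-\mu_k\le m\mu_k$, that is, $\mu_k\ge1/(m+1)$.

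Apply Theorem~\ref{thm:sample} to the components of $F_k$, with total error $\delta=\eps/(8m(m+1))$. Take $O(\delta^{-2}\log(2m))$ independent samples for each $k$, all in parallel. By Hoeffding's inequality, with probability at least $3/4$ every empirical frequency is within $2\delta$ of its~$\mu_k$. Each then has relative error at most $\eps/(4m)$, so the resulting estimate of $\prod_k\rho_k/\rho_{k-1}$ has relative error at most~$\eps$. The product is computed in \NC.
\end{proof}

Taking every $p_e$ equal to $1-1/y$ gives $T_G(1,y)=y^m(y-1)^{1-n}\Zrel(G)$, where $T_G$ is the Tutte polynomial. So Theorem~\ref{thm:count} gives an \RNC\ approximation scheme for $T_G(1,y)$ at every rational $y>1$. The case $y=2$ counts the connected spanning subgraphs of~$G$.

\end{document}
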